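\documentclass{article}

\usepackage[australian]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setenumerate[1]{label=\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{standing}{Standing Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pS}{\mathcal{S}}
\newcommand{\KK}{K\!K}
\newcommand{\CCliff}{\mathbb{C}\mathrm{l}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\mattwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
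\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Index}{Index}

\title{The index of generalised Dirac-Schr\"odinger operators\\
via the bounded transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of Van den Dungen's theorem that the index of a
generalised Dirac-Schr\"odinger operator $\D-i\pS(\cdot)$ is the Kasparov
product of the classes of $\pS(\cdot)$ and $\D$. As in the original theorem,
the potential is a merely continuous family of unbounded operators on a
Hilbert module, and the manifold need not be complete. We keep the manifold
and the potential fixed, and move $\D$ along a straight line to its bounded
transform. A single parametrix identity gives both self-adjointness and the
Fredholm property along this line. At the endpoint, division by
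$(1+\pS(\cdot)^2)^{1/2}$ yields a small perturbation of the classical formula
for the bounded Kasparov product.
\end{abstract}

\section{Introduction}

Adding a skew-adjoint potential to a Dirac operator on an open manifold can
produce a Fredholm operator, provided the potential is invertible and varies
slowly near infinity. For potentials acting on a bundle of finite rank, the
index of such a \emph{Dirac-Schr\"odinger} (or \emph{Callias-type}) operator
is well understood \cite{Cal78,Ang93,Bun95}.

Potentials with infinite-dimensional fibres arise from spectral flow: the
index of $\partial_x+\pS(\cdot)$ on the real line counts, with signs, the
eigenvalues of $\pS(x)$ which cross zero \cite{RS95,Wah07,AW11}. This number
is a Kasparov product, and in that form the statement makes sense on any
manifold. It was proved by Kaad and Lesch \cite[\S8]{KL13} for differentiable
potentials, and by Van den Dungen \cite{vdD19} for continuous ones. The
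purpose of this paper is to give a simpler proof of the latter result.

Let us state it for Hilbert spaces; the proof below covers Hilbert modules
over any $\sigma$-unital $C^*$-algebra. We are given an essentially
self-adjoint elliptic operator $\D$ of first order on a connected Riemannian
manifold $M$. The potential consists of self-adjoint operators $\pS(x)$ with
compact resolvents, which share a domain $W$ and depend norm-continuously on
$x\in M$ as operators on $W$ with the graph norm. Off a compact set $K$, they
have uniformly bounded inverses.

\begin{main*}[{\cite{vdD19}}]
Assume that $M\setminus K$ is covered by finitely many disjoint open sets
$V_j$, and that for each $j$ there is a point $x_j\in\overline{V_j}$ with
$\sup_{x\in V_j}\|(\pS(x)-\pS(x_j))\pS(x_j)^{-1}\|<1$. Then $\D-i\pS(\cdot)$
is Fredholm, and
\[
\Index\big(\D-i\pS(\cdot)\big)=[\pS(\cdot)]\otimes_{C_0(M)}[\D].
\]
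\end{main*}

The proof in \cite{vdD19} is a reduction to the differentiable case. After
self-adjointness and the Fredholm property have been established, a relative
index theorem is proved and used to give $M$ cylindrical ends. The potential
is then made constant on the ends, smoothed, and multiplied by a function
tending to infinity, which calls for a second Fredholm theorem. Finally, the
Kaad--Lesch theorem on sums of self-adjoint operators \cite{KL12} is used to
verify Kucerovsky's criterion \cite{Kuc97}. The later papers
\cite{vdD23,vdD24} on differentiable potentials also rely on the relative
index theorem, and the real Robbin--Salamon theorem of \cite[\S9]{BCDR26}
refers back to the argument of \cite{vdD19}. A different proof, by spectral
flow and explicit homotopies, is due to Schulz-Baldes and Stoiber
\cite{SS23}. It applies to differentiable potentials over semifinite spectral
triples, and it computes a numerical index.

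We deform $\D$ instead of the potential. Write $\pS=\pS(\cdot)$ and
$F=\D(1+\D^2)^{-1/2}$. The proof consists of the two equalities
\begin{equation}\label{eq:outline}
\Index(\D-i\pS)=\Index(F-i\pS)=[\pS]\otimes_{C_0(M)}[\D].
\end{equation}
The first holds because the parametrix for $\D-i\pS$, which is needed in any
case, works equally well for $(1-t)\D+tF-i\pS$. The second comes from the
identity
\[
(F-i\pS)(1+\pS^2)^{-1/2}=F\cos(\arctan\pS)-i\sin(\arctan\pS).
\]
After a rescaling, the right-hand side is close in norm to the textbook
representative $F(1-G^2)^{1/2}-iG$ of the Kasparov product, where $G$ is a
bounded representative of $[\pS]$. The commutator of $\D$ with the potential
never occurs, so the reduction described above and the differentiable case
both become unnecessary.

Several ingredients are borrowed. Freezing the potential and patching the
resulting inverses is a classical method, used in this context in
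\cite{AW11} and \cite[\S3.2, \S4.1]{vdD19}. Here we patch the frozen inverses
directly, which avoids extending the potential from a patch to all of $M$.
The bounded product formula is \cite[Proposition~18.10.1]{Bla98}, and we
include its short proof. Homotopies which change an unbounded operator
through its functional calculus appear in \cite{vdDM20}, and the last step,
in which one function of the potential is replaced by another, has a
counterpart in \cite{SS23}. Our contribution is the passage through $F-i\pS$
in \eqref{eq:outline}.

The paper is organised as follows. Section~\ref{sec:KK} collects standard
facts about Fredholm operators and the bounded Kasparov product. In
Section~\ref{sec:DS} we derive the parametrix identity and deduce
self-adjointness. The two equalities in \eqref{eq:outline} are proved in
Sections~\ref{sec:index} and~\ref{sec:product}. No result of \cite{vdD19} is
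used.

\section{Index and products in bounded KK-theory}
\label{sec:KK}

Throughout, $B$ is a trivially graded $\sigma$-unital $C^*$-algebra, and
Hilbert modules are countably generated. We write $\End_B(X)$ and
$\End_B^0(X)$ for the adjointable and the compact operators on a Hilbert
$B$-module $X$. The symbols $\sim$ and $\gtrsim$ denote equality and
inequality modulo compact operators, and $\odot$ is the algebraic tensor
product. Our reference for regular operators is \cite{Lan95}. In particular,
a densely defined symmetric operator $T$ for which $T\pm i\lambda$ are
surjective for some $\lambda>0$ is closed, and hence regular self-adjoint
\cite[Lemma~9.8]{Lan95}.

\subsection{Fredholm operators}
\label{sec:Fredholm}

A regular operator $T$ on $X$ is \emph{Fredholm} if its bounded transform
$b(T):=T(1+T^*T)^{-1/2}$ is invertible modulo compact operators, and then
$\Index T:=\Index b(T)\in K_0(B)\simeq\KK^0(\C,B)$. This agrees with the
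definition by parametrices \cite[Lemma~2.2]{Joa03}. The index of adjointable
Fredholm operators is constant on norm-continuous paths, is unchanged by
composition with invertible operators, and is natural in $B$ (see
\cite{Min87} and \cite[\S17.5]{Bla98}). By naturality, the evaluations at $0$
and at $1$ of an adjointable Fredholm operator on the Hilbert
$C([0,1],B)$-module $C([0,1],X)$ have the same index.

\begin{lem}\label{lem:Fredholm}
Let $T$ be regular, and let $Q\in\End_B(X)$ be such that
$\Ran Q\subset\Dom T$ and $TQ\in\End_B(X)$.
\begin{enumerate}
\item If $T$ is self-adjoint and $TQ$ is invertible modulo compact operators,
then $T$ is Fredholm.
\item If $T$ is Fredholm and $Q\colon X\to\Dom T$ is bijective, then $TQ$ is
Fredholm with the same index.
\end{enumerate}
\end{lem}
\begin{proof}
The operator $P:=(1+T^*T)^{1/2}Q=(1+T^*T)^{-1/2}Q+b(T)^*TQ$ is adjointable,
and $b(T)P=TQ$. In the first case, $b(T)$ is self-adjoint and has a right
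inverse modulo compact operators, hence also a left inverse. In the second
case, $P$ is bijective and therefore invertible.
\end{proof}

\subsection{Self-adjoint elliptic operators}
\label{sec:elliptic}

Let $\Sigma$ be a hermitian vector bundle over a connected Riemannian
manifold $M$, and put $\mH:=L^2(M,\Sigma)$. Let $\D$ be the closure of an
elliptic first-order differential operator which is essentially self-adjoint
on $\Gamma_c^\infty(M,\Sigma)$, and put $F:=b(\D)$. By ellipticity and
Rellich's lemma, $fg(\D)$ is compact for all $f\in C_0(M)$ and $g\in C_0(\R)$
\cite[Proposition~10.5.2]{HR00}. The next lemma is the argument of Baaj and
Julg \cite{BJ83}.

\begin{lem}\label{lem:commutator}
Let $\chi$ be a bounded smooth function on $M$ such that $d\chi$ has compact
support. Then $\chi$ preserves $\Dom\D$, the commutator $[\D,\chi]$ is
bounded, and the operators $[F,\chi]$ and $[\D,\chi]g(\D)$, for
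$g\in C_0(\R)$, are compact.
\end{lem}
\begin{proof}
On the core $\Gamma_c^\infty(M,\Sigma)$, the commutator $[\D,\chi]$ is a
compactly supported bundle endomorphism. This gives every claim except the
one about $F$. With $\nu:=(1+\mu^2)^{1/2}$ we have the strongly convergent
integral
$F=\frac1\pi\int_0^\infty\big((\D+i\nu)^{-1}+(\D-i\nu)^{-1}\big)\,d\mu$, so
\[
[F,\chi]=-\frac1\pi\sum_\pm\int_0^\infty
(\D\pm i\nu)^{-1}[\D,\chi](\D\pm i\nu)^{-1}\,d\mu .
\]
The integrands are compact, with norm at most $\|[\D,\chi]\|(1+\mu^2)^{-1}$.
\end{proof}

It follows that $[F,f]\sim0\sim f(1-F^2)$ for $f\in C_0(M)$. The odd Kasparov
module $(\mH,F)$ defines the class $[\D]\in\KK^1(C_0(M),\C)$. For $c>0$ we
have $[c\D]=[\D]$, because $b(c\D)-b(\D)$ is a $C_0$-function of $\D$.

\subsection{The bounded Kasparov product}

We use the description of the Kasparov product due to Connes and Skandalis.

\begin{thm}[{\cite[Theorem~A.3]{CS84}, \cite[\S18.4]{Bla98}}]\label{thm:CS}
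Let $(E_1,F_1)$ be a Kasparov $A$-$C$-module and $(E_2,F_2)$ a Kasparov
$C$-$B$-module, with $A$ separable and $C$ $\sigma$-unital. Their product is
represented by a Kasparov module $(E_1\hot_CE_2,Z)$ such that
\begin{enumerate}
\item $ZL_\xi\sim(-1)^{\deg\xi}L_\xi F_2$ for homogeneous $\xi\in E_1$, where
$L_\xi\eta:=\xi\hot\eta$;
\item $a\big(Z(F_1\hot1)+(F_1\hot1)Z\big)a^*\gtrsim0$ for all $a\in A$.
\end{enumerate}
\end{thm}

Let $E$ be a trivially graded Hilbert $B$-module, and put
\[
X:=C_0(M,E)\otimes_{C_0(M,B)}(B\otimes\mH)
\simeq E\otimes\mH=L^2(M,E\otimes\Sigma).
\]
Regular operators on $C_0(M,E)$, on $E$ and on $\mH$ induce regular operators
on $X$, compatibly with the functional calculus, and we denote these by the
same symbols. Let $G$ be a self-adjoint contraction on $C_0(M,E)$ such that
$1-G^2$ is compact. It defines a class $[G]\in\KK^1(\C,C_0(M,B))$.

A product of two odd classes involves a choice of sign, which we now fix.
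Each odd module is made even by tensoring with $\C^2$. The product then lives
on $X\otimes\C^4$, and $\C^4=\C^2\hot\C^2$ carries four anticommuting odd
self-adjoint unitaries: the generators $e_1,e_2$ of $\CCliff_2$, and the
matrices $\Gamma_1,\Gamma_2$ which multiply $F$ and $G$, respectively. The
isomorphism $\KK(\CCliff_2,B)\simeq\KK(\C,B)$ is compression by one of the
projections $\frac12(1\pm ie_1e_2)$. Both commute with $\Gamma_1$ and
$\Gamma_2$. We choose the one on whose range these matrices and the grading
take the form
\[
\gamma_1=\mattwo{0}{1}{1}{0},\qquad
\gamma_2=\mattwo{0}{i}{-i}{0},\qquad
\mattwo{1}{0}{0}{-1}.
\]
The class of an odd operator on $X^{\oplus2}$ is then the index of its lower
left entry. This is the convention of \cite{vdD19}, where the product
operator is $\gamma_1\D+\gamma_2\pS(\cdot)$.

\begin{prop}[{cf.\ \cite[Proposition~18.10.1]{Bla98}}]\label{prop:bounded}
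The operator $U:=F(1-G^2)^{1/2}-iG$ on $X$ is unitary modulo compact
operators, and $\Index U=[G]\otimes_{C_0(M)}[\D]$.
\end{prop}
\begin{proof}
The compact operators on $C_0(M,E)$ form the algebra
$\End_B^0(E)\otimes C_0(M)$. Each element $k$ of this algebra therefore
satisfies $Fk\sim kF$ and $F^2k\sim k$ on $X$. Applying this to
$N:=(1-G^2)^{1/2}$ and to $NG$, we find that $U^*U\sim1\sim UU^*$ and
\[
\til U:=\mattwo{0}{U^*}{U}{0}\sim\gamma_1FN+\gamma_2G .
\]

Let $Z$ be given by Theorem~\ref{thm:CS}. For $\xi=e\otimes f$ with $e\in E$
and $f\in C_0(M)$, the map $L_\xi$ is the tensor product of the compact map
$B\to E$, $\beta\mapsto e\beta$, with multiplication by $f$. As $[F,f]$ is
compact, $\Gamma_1F$ also satisfies condition 1) of the theorem. Hence
$(Z-\Gamma_1F)L_\xi L_\eta^*\sim0$ for all $\xi,\eta$, and so
$(Z-\Gamma_1F)N\sim0$. The compression of $Z$ to $X^{\oplus2}$, again denoted
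by $Z$, is thus an odd operator which represents the product and satisfies
\[
Z^*\sim Z,\qquad Z^2\sim1,\qquad ZN\sim\gamma_1FN\sim NZ,\qquad
Z\gamma_2G+\gamma_2GZ\gtrsim0 .
\]
It follows that $Z\til U+\til UZ\sim2N+Z\gamma_2G+\gamma_2GZ\gtrsim0$, whence
$((1-t)Z+t\til U)^2\gtrsim\frac12$ for $t\in[0,1]$. So the segment from $Z$
to $\til U$ consists of odd Fredholm operators, and the lower left entries of
its endpoints have the same index.
\end{proof}

\section{Dirac-Schr\"odinger operators}
\label{sec:DS}

The following are the hypotheses of \cite[Theorem~5.15]{vdD19}, where our
(A4) is called (A4').

\begin{standing}
Let $B$, $E$, $M$ and $\D$ be as in Section~\ref{sec:KK}. For each $x\in M$
we are given a regular self-adjoint operator $\pS(x)$ on $E$, subject to the
following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item All $\pS(x)$ have the same domain $W$. With the graph inner product of
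some $\pS(x_0)$, the module $W$ is compactly included in $E$.
\item The function $x\mapsto\pS(x)\in\Hom_B(W,E)$ is continuous in norm.
\item Outside a compact set $K$, the operators $\pS(x)$ have uniformly
bounded inverses.
\item Finitely many disjoint open sets $V_j$ cover $M\setminus K$. For each
$j$ there is $x_j\in\overline{V_j}$ such that $\pS(x_j)$ is invertible and
$a_j:=\sup_{x\in V_j}\|(\pS(x)-\pS(x_j))\pS(x_j)^{-1}\|<1$.
\end{enumerate}
\end{standing}

\subsection{The potential}
\label{sec:potential}

By (A2) and continuity of inversion, $x\mapsto(\pS(x)\pm i)^{-1}\in
\Hom_B(E,W)$ is norm-continuous. So the pointwise operators $\pS(x)\pm i$ map
$C_c(M,W)$ onto $C_c(M,E)$, and the closure $\pS=\pS(\cdot)$ of the family on
$C_c(M,W)$ is regular self-adjoint on $C_0(M,E)$. By (A1) and the
Stone--Weierstrass theorem, $x\mapsto h(\pS(x))$ is norm-continuous with
compact values for every $h\in C_0(\R)$.

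By (A3), there is a continuous function $g\colon\R\to[-1,1]$ which agrees
with the sign function near $\pm\infty$ and on $\spec\pS(x)$ for all
$x\notin K$. Then $1-g(\pS)^2$ vanishes off $K$, so it is compact on
$C_0(M,E)$. The class of the potential is defined as in \cite{Wah07,vdD19} by
\[
[\pS]:=[g(\pS)]\in\KK^1(\C,C_0(M,B)).
\]
For the same reason, another choice of $g$ changes $g(\pS)$ by a compact
operator. In particular, $[c\pS]=[\pS]$ for $c>0$.

Assumption (A4) enters only through the following partition of unity.

\begin{lem}\label{lem:partition}
There are $a<1$ and finitely many smooth functions $\chi_j\geq0$, points
$x_j\in M$ and numbers $\delta_j\in\{0,1\}$ such that, with
$\pS_j:=\pS(x_j)$,
\begin{enumerate}
\item $\sum_j\chi_j^2=1$, and each $d\chi_j$ has compact support;
\item $\chi_j$ has compact support if $\delta_j=1$, and $\pS_j$ is invertible
if $\delta_j=0$;
\item $\|(\pS(x)-\pS_j)(\pS_j+i\delta_j)^{-1}\|\leq a$ whenever
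$\chi_j(x)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\delta_j:=0$ for the indices occurring in (A4). Using (A2) and new
indices, for which $\delta_j:=1$, cover $K$ by finitely many open sets
$V_j\ni x_j$ on which $\|(\pS(x)-\pS_j)(\pS_j+i)^{-1}\|\leq\frac12$. For the
new indices choose $0\leq\phi_j\in C_c^\infty(V_j)$ whose sum $\phi$ is at
most $1$, and equals $1$ near $K$. For the old indices put
$\phi_j:=(1-\phi)1_{V_j}$. By disjointness, $1_{V_j}$ is locally constant on
$M\setminus K$. So all $\phi_j$ are smooth and locally constant off
$\supp\phi$, and they sum to $1$. Now take
$\chi_j:=\phi_j(\sum_k\phi_k^2)^{-1/2}$, and let $a$ be the largest of
$\frac12$ and the $a_j$.
\end{proof}

\begin{lem}\label{lem:domain}
For each $y\in M$, the function $u(x):=(\pS(x)+i)(\pS(y)+i)^{-1}$ is
invertible in $C_b(M,\End_B(E))$. On $X$ we have $\Dom\pS=\Dom\pS(y)$ and
$\pS+i=u\,(\pS(y)+i)$.
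\end{lem}
\begin{proof}
If $\chi_j(x)\neq0$, then
$u(x)=\big(1+(\pS(x)-\pS_j)(\pS_j+i)^{-1}\big)u(x_j)$, and the first factor
lies within distance $a$ of $1$. Hence $u$ and $u^{-1}$ are bounded. The
remaining claims follow from the identity $(\pS+i)^{-1}u=(\pS(y)+i)^{-1}$,
which holds pointwise and therefore on $X$.
\end{proof}

\subsection{The product operator}

For $t\in[0,1]$ put $\D_t:=(1-t)\D+tF$ on $X$. Its domain is $\Dom\D$ for
$t<1$, and is all of $X$ for $t=1$. Consider the symmetric operators
\[
T_t:=\gamma_1\D_t+\gamma_2\pS=\mattwo{0}{\D_t+i\pS}{\D_t-i\pS}{0},
\qquad \Dom T_t:=(\Dom\D_t\cap\Dom\pS)^{\oplus2}.
\]
We call $T_0$ the \emph{product operator}, and its lower left entry $\D-i\pS$
the \emph{Dirac-Schr\"odinger operator}. To treat all $t$ at once, we work on
the Hilbert $C([0,1],B)$-module $Y:=C([0,1],X^{\oplus2})$ with the operator
\[
(T\psi)(t):=T_t\psi(t).
\]
Its domain consists of those $\psi\in Y$ for which $\psi(t)\in\Dom T_t$ for
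all $t$, and both $\D_t\psi(t)$ and $\pS\psi(t)$ are continuous in $t$. By
Lemma~\ref{lem:domain}, we may replace $\pS$ by any $\pS_j$ in this
description. The operator $T$ is symmetric, and its domain contains the dense
subspace $C[0,1]\odot(W\odot\Gamma_c^\infty(M,\Sigma))^{\oplus2}$. Each
$\chi_j$ preserves $\Dom T$, since it commutes with $\pS$ and since
\begin{equation}\label{eq:commutator}
[\D_t,\chi_j]=(1-t)[\D,\chi_j]+t[F,\chi_j]
\end{equation}
is bounded and norm-continuous in $t$. In formulas for operators on $Y$, the
letter $t$ denotes the coordinate on $[0,1]$.

The frozen operator $\pS_j$ and the operator $\D$ act on different factors of
$X=E\otimes\mH$. They therefore give a non-degenerate representation of
$C_0([0,1]\times\spec\pS_j\times\R,M_2(\C))$ on $Y$. Passing to multipliers,
every bounded continuous matrix function $r(t,s,d)$ on this space defines an
adjointable operator $r(t,\pS_j,\D)$ on $Y$, of norm at most $\sup\|r\|$.

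The operator $\D_t$ corresponds to the function $d_t:=(1-t)d+t\,b(d)$. Both
summands have the sign of $d$, so
\begin{equation}\label{eq:dt}
|d_t|\geq|b(d)|,\qquad |d_t|\geq(1-t)|d| .
\end{equation}
We invert the frozen operators after adding a mass term, for which we use two
choices:
\[
\text{(I)}\quad m_j(d):=\lambda\ \text{ for a fixed real }\lambda
\text{ with }|\lambda|\geq1;
\qquad\qquad
\text{(II)}\quad m_j(d):=\delta_j(1+d^2)^{-1/2}.
\]
In both cases $d_t^2+m_j(d)^2\geq\delta_j^2$, by \eqref{eq:dt}. Moreover,
$|s+i\delta_j|$ is bounded away from zero on $\spec\pS_j$. Since
$(\gamma_1d_t+\gamma_2s)^2=d_t^2+s^2$, the function
\[
r_j(t,s,d):=\big(\gamma_1d_t+\gamma_2s+im_j(d)\big)^{-1}
\]
has norm $(d_t^2+s^2+m_j(d)^2)^{-1/2}$. It is thus bounded and continuous,
and
\begin{equation}\label{eq:bounds}
\|(s+i\delta_j)r_j\|\leq1,\qquad\|d_tr_j\|\leq1 .
\end{equation}
We put
\[
R_j:=r_j(t,\pS_j,\D),\qquad Q:=\sum_j\chi_jR_j\chi_j .
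\]

\begin{lem}\label{lem:parametrix}
For either choice of the mass terms, $Q$ maps $Y$ into $\Dom T$, and
\begin{equation}\label{eq:parametrix}
TQ=1+A+\sum_j\big(\gamma_1[\D_t,\chi_j]-i\chi_jm_j(\D)\big)R_j\chi_j ,
\end{equation}
where $A$ is adjointable and $\|A\|\leq a<1$.
\end{lem}
\begin{proof}
By \eqref{eq:bounds}, $R_j$ maps $Y$ into $\Dom T$, and hence so does $Q$.
The definition of $r_j$ gives
\[
TR_j=1+\gamma_2(\pS-\pS_j)R_j-im_j(\D)R_j .
\]
Together with $T\chi_j=\chi_jT+\gamma_1[\D_t,\chi_j]$, this proves
\eqref{eq:parametrix} with
\[
A=\gamma_2\sum_jc_j\cdot(\pS_j+i\delta_j)R_j\cdot\chi_j,\qquad
c_j(x):=\chi_j(x)(\pS(x)-\pS_j)(\pS_j+i\delta_j)^{-1}.
\]
The sum is the product of a row, a diagonal matrix and a column. By
Lemma~\ref{lem:partition} we have $\|c_j(x)\|\leq a\chi_j(x)$, so
$\sum_jc_jc_j^*\leq a^2$ and the row $(c_j)$ has norm at most $a$. The
diagonal matrix is a contraction by \eqref{eq:bounds}, and the column
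$(\chi_j)$ is an isometry.
\end{proof}

\subsection{Regularity and self-adjointness}

\begin{prop}\label{prop:sa}
The operator $T$ and all the operators $T_t$ are regular self-adjoint.
Furthermore, $(W\odot\Gamma_c^\infty(M,\Sigma))^{\oplus2}$ is a core for
$T_0$.
\end{prop}
\begin{proof}
With the choice (I) we have $\|R_j\|\leq|\lambda|^{-1}$, and
\eqref{eq:parametrix} gives
\[
\|(T+i\lambda)Q-1\|\leq a+|\lambda|^{-1}\sum_j\sup_t\|[\D_t,\chi_j]\| .
\]
This is less than $1$ for large $\lambda$ of either sign. Then $T+i\lambda$
is surjective, and so is each $T_t+i\lambda$. This proves the first claim.

By Lemma~\ref{lem:domain}, the norm
$\|\psi\|_1:=\|\psi\|+\|\D\psi\|+\|\pS(x_0)\psi\|$ on $\Dom\D\cap\Dom\pS$
dominates the graph norms of $\D\pm i\pS$. The operators
$J_n:=(1+i\pS(x_0)/n)^{-1}\otimes(1+i\D/n)^{-1}$ commute with $\D$ and
$\pS(x_0)$ and tend strongly to $1$, so $\|J_n\psi-\psi\|_1\to0$. Each $J_n$
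is continuous from $\|\cdot\|$ to $\|\cdot\|_1$, and it maps the dense
subspace $E\odot\mH$ of $X$ to sums of tensors $w\otimes\eta$ with $w\in W$
and $\eta\in\Dom\D\subset\mH$. Finally, $\eta$ can be approximated in the
graph norm of $\D$ by elements of $\Gamma_c^\infty(M,\Sigma)$.
\end{proof}

In \cite{vdD19}, the operators $\D\pm i\pS$ are defined as closures on an
initial domain which lies between $W\odot\Gamma_c^\infty(M,\Sigma)$ and
$\Dom\D\cap\Dom\pS$. By the proposition, they coincide with ours.

\section{Index theory}
\label{sec:index}

The second choice of mass terms gives the first equality in
\eqref{eq:outline}.

\begin{thm}\label{thm:Fredholm}
The regular operators $\D-i\pS$ and $F-i\pS$ on $X$ are Fredholm, and they
have the same index.
\end{thm}
\begin{proof}
We take the choice (II) and show that the sum in \eqref{eq:parametrix} is
compact on $Y$. Note that the tensor product of a compact operator on $E$
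with a compact operator on $\mH$ is compact on $X$, and hence, as a constant
family, on $Y$.

If $k$ is compact on $\mH$, then
\[
kR_j=\big((\pS_j+i)^{-1}\otimes k\big)\cdot(\pS_j+i)R_j
\]
is compact, by (A1) and \eqref{eq:bounds}. This applies to $k=[F,\chi_j]$ by
Lemma~\ref{lem:commutator}. It also applies to $k=\chi_jm_j(\D)$, because
either $m_j=0$, or $\chi_j\in C_c(M)$ and $m_j\in C_0(\R)$.

In view of \eqref{eq:commutator}, only the term $(1-t)[\D,\chi_j]R_j$
remains. With $h(s):=(1+|s|)^{-1/2}$, it factorises as
\[
\big(h(\pS_j)\otimes[\D,\chi_j]h(\D)\big)\cdot\rho_j(t,\pS_j,\D),
\qquad
\rho_j:=(1-t)\sqrt{(1+|s|)(1+|d|)}\;r_j .
\]
The first factor is compact by (A1) and Lemma~\ref{lem:commutator}. By
\eqref{eq:dt}, the continuous function $\rho_j$ satisfies
$\|\rho_j\|\leq(1+|s|+|d_t|)\|r_j\|$, so it is bounded by \eqref{eq:bounds}.

Thus $TQ\sim1+A$, and $1+A$ is invertible. By Proposition~\ref{prop:sa} and
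Lemma~\ref{lem:Fredholm}, $b(T)$ is Fredholm on $Y$. The resolvents of $T$
act at each $t$ as those of $T_t$, so $b(T)$ acts at $t$ as $b(T_t)$. Its
lower left entry is therefore a Fredholm operator on $C([0,1],X)$ with
evaluations $b(\D_t-i\pS)$. The evaluations at $0$ and $1$ are Fredholm and
have the same index, as recalled in Section~\ref{sec:Fredholm}.
\end{proof}

\begin{remark}
The sets $V_j$ in (A4) have to be disjoint, already for the Fredholm
property. Take $M=\R$, $\D=-i\partial_x$, $E=\C^2$, $K=\emptyset$, and
\[
\pS(x)=\mattwo{0}{e^{2ix}}{e^{-2ix}}{0}.
\]
Finitely many of the sets $V_j=\{x:|e^{2ix}-e^{2ix_j}|<\frac12\}$ cover $\R$,
and they satisfy the estimate in (A4). But conjugation by
$\mathrm{diag}(e^{ix},e^{-ix})$ turns $\partial_x+\pS$ into
$\partial_x+\left(\begin{smallmatrix}i&1\\1&-i\end{smallmatrix}\right)$. This
operator has constant coefficients and its symbol is singular at frequency
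zero, so it is not Fredholm. Disjointness is part of the main theorem of
\cite{vdD19}; the example shows that it should also be assumed in Theorem~4.3
of the arXiv version of that paper.
\end{remark}

\section{The Kasparov product}
\label{sec:product}

It remains to compare $F-i\pS$ with the operator of
Proposition~\ref{prop:bounded}. The Main Theorem is the case $B=\C$ of the
following result.

\begin{thm}\label{thm:main}
Under the Standing Assumptions, the product operator is regular self-adjoint
and Fredholm, and
\[
\Index\big(\D-i\pS(\cdot)\big)=[\pS(\cdot)]\otimes_{C_0(M)}[\D]
\in\KK^0(\C,B)\simeq K_0(B).
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:sa} and Theorem~\ref{thm:Fredholm}, only the index
formula is left to prove. Multiplying both $\D$ and $\pS$ by the same
positive constant preserves the Standing Assumptions, the index, and the
classes $[\D]$ and $[\pS]$. By (A3) we may therefore assume that
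$\spec\pS(x)\cap(-2,2)=\emptyset$ for all $x\notin K$.

The operator $(1+\pS^2)^{-1/2}$ maps $X$ bijectively onto
$\Dom\pS=\Dom(F-i\pS)$. By Theorem~\ref{thm:Fredholm} and
Lemma~\ref{lem:Fredholm}, the index of $\D-i\pS$ is thus the index of
\[
U':=(F-i\pS)(1+\pS^2)^{-1/2}=F\cos(\arctan\pS)-i\sin(\arctan\pS).
\]
We now replace $\arctan$ by the continuous function
\[
\theta(s):=
\begin{cases}
\dfrac\pi2\cdot\dfrac{\arctan s}{\arctan2},&|s|\leq2,\\[2ex]
\pm\dfrac\pi2,&\pm s\geq2.
\end{cases}
\]
The operator $G:=\sin\theta(\pS)$ represents $[\pS]$ by
Section~\ref{sec:potential}, and $(1-G^2)^{1/2}=\cos\theta(\pS)$. By
Proposition~\ref{prop:bounded}, the operator
$U:=F\cos\theta(\pS)-i\sin\theta(\pS)$ is unitary modulo compact operators
and has index $[\pS]\otimes_{C_0(M)}[\D]$. Finally,
\[
\|U-U'\|\leq2\sup_{s\in\R}|\theta(s)-\arctan s|
=2\Big(\frac\pi2-\arctan2\Big)=2\arctan\frac12<1 .
\]
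Hence the segment from $U$ to $U'$ consists of Fredholm operators, and
$\Index U'=\Index U$.
\end{proof}

\begin{thebibliography}{BCDR26}
\setlength{\itemsep}{0pt}

\bibitem[Ang93]{Ang93}
N.~Anghel, \emph{On the index of Callias-type operators},
Geom. Funct. Anal. \textbf{3} (1993), 431--438.

\bibitem[AW11]{AW11}
S.~Azzali and C.~Wahl, \emph{Spectral flow, index and the signature
operator}, J. Topol. Anal. \textbf{3} (2011), 37--67.

\bibitem[BJ83]{BJ83}
S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs
non born\'es dans les $C^*$-modules hilbertiens},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem[Bla98]{Bla98}
B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem[BCDR26]{BCDR26}
C.~Bourne, A.~L. Carey, K.~van den Dungen, and A.~Rennie,
\emph{Analytic index theory and spectral flow in real Hilbert $C^*$-modules},
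arXiv:2606.31322.

\bibitem[Bun95]{Bun95}
U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac
operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem[Cal78]{Cal78}
C.~Callias, \emph{Axial anomalies and index theorems on open spaces},
Comm. Math. Phys. \textbf{62} (1978), 213--234.

\bibitem[CS84]{CS84}
A.~Connes and G.~Skandalis, \emph{The longitudinal index theorem for
foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem[Dun19]{vdD19}
K.~van den Dungen, \emph{The index of generalised Dirac-Schr\"odinger
operators}, J. Spectr. Theory \textbf{9} (2019), 1459--1506,
arXiv:1710.09206.

\bibitem[Dun23]{vdD23}
K.~van den Dungen, \emph{Generalised Dirac-Schr\"odinger operators and the
Callias Theorem}, arXiv:2312.17600.

\bibitem[Dun24]{vdD24}
K.~van den Dungen, \emph{Dirac-Schr\"odinger operators, index theory, and
spectral flow}, arXiv:2407.02993.

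\bibitem[DM20]{vdDM20}
K.~van den Dungen and B.~Mesland, \emph{Homotopy equivalence in unbounded
$KK$-theory}, Ann. K-Theory \textbf{5} (2020), 501--537.

\bibitem[HR00]{HR00}
N.~Higson and J.~Roe, \emph{Analytic $K$-homology},
Oxford University Press, 2000.

\bibitem[Joa03]{Joa03}
M.~Joachim, \emph{Unbounded Fredholm operators and $K$-theory},
High-dimensional manifold topology, World Scientific, 2003, pp.~177--199.

\bibitem[KL12]{KL12}
J.~Kaad and M.~Lesch, \emph{A local global principle for regular operators in
Hilbert $C^*$-modules}, J. Funct. Anal. \textbf{262} (2012), 4540--4569.

\bibitem[KL13]{KL13}
J.~Kaad and M.~Lesch, \emph{Spectral flow and the unbounded Kasparov
product}, Adv. Math. \textbf{248} (2013), 495--530.

\bibitem[Kuc97]{Kuc97}
D.~Kucerovsky, \emph{The $KK$-product of unbounded modules},
$K$-Theory \textbf{11} (1997), 17--34.

\bibitem[Lan95]{Lan95}
E.~C. Lance, \emph{Hilbert $C^*$-modules: a toolkit for operator
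algebraists}, Cambridge University Press, 1995.

\bibitem[Min87]{Min87}
J.~A. Mingo, \emph{$K$-theory and multipliers of stable $C^*$-algebras},
Trans. Amer. Math. Soc. \textbf{299} (1987), 397--411.

\bibitem[RS95]{RS95}
J.~Robbin and D.~Salamon, \emph{The spectral flow and the Maslov index},
Bull. London Math. Soc. \textbf{27} (1995), 1--33.

\bibitem[SS23]{SS23}
H.~Schulz-Baldes and T.~Stoiber, \emph{Callias-type operators associated to
spectral triples}, J. Noncommut. Geom. \textbf{17} (2023), 527--572.

\bibitem[Wah07]{Wah07}
C.~Wahl, \emph{On the noncommutative spectral flow},
J. Ramanujan Math. Soc. \textbf{22} (2007), 135--187.

\end{thebibliography}

\end{document}
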